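# The Neyman–Pearson test induces the SPRT: a proof from the weak law of large numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koning and van Meer make a test anytime valid by taking its conditional expectations under the null. They prove that, applied to the Neyman–Pearson test at level $e^{-N D(Q\|P)}$ and rescaled, this construction converges almost surely to the likelihood ratio process. Their proof applies Petrov's sharp large deviation theorem twice and solves for the critical value up to $o(1)$. We give a short proof that uses only the weak law of large numbers and Jensen's inequality. It also removes the atomlessness, non-lattice and Rényi moment assumptions.

## 1. The theorem and what is new

### Setting

Let $P$ and $Q$ be mutually absolutely continuous probability measures on a measurable space. We use the same letters for the laws of an i.i.d. sequence $X_1,X_2,\dots$. Put

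$$
\mathcal F_n=\sigma(X_1,\dots,X_n),\qquad S_n=\sum_{i=1}^n\log\frac{dQ}{dP}(X_i),\qquad L_n=e^{S_n},\qquad D=E_Q S_1 .
$$

Thus $L_n$ is the likelihood ratio and $D$ is the Kullback–Leibler divergence. The Neyman–Pearson test of level $\alpha_N\in(0,1)$ is

$$
\phi_N=\mathbf 1\{S_N>t_N\}+\gamma_N\mathbf 1\{S_N=t_N\},
$$

where $t_N\in\mathbb R$ and $\gamma_N\in[0,1]$ are chosen so that $E_P\phi_N=\alpha_N$. Its induced sequential test, rescaled to have mean one, is

$$
M_{n,N}=E_P[\phi_N\mid\mathcal F_n]/\alpha_N .
$$

### Previous results

Koning and van Meer [1] prove two main results about induced tests. Their Theorem 1 says that the sequence induced by a valid test is anytime valid. It is an instance of Doob's optional stopping theorem, and we prove it directly in Section 4. The result that requires substantial work, and the one we simplify, identifies the sequential probability ratio test (SPRT) as a limit of induced tests.

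**Theorem ([1, Theorem 8]).** *Suppose that $S_1$ is atomless and non-lattice, and that the Rényi divergence $D_{1+\epsilon}(Q\|P)=\epsilon^{-1}\log E_Q e^{\epsilon S_1}$ is finite for some $\epsilon>0$. Let $\alpha_N=e^{-ND}$. Then, for every $n$, $M_{n,N}\to L_n$ $P$-almost surely as $N\to\infty$.*

The proof in [1] is the only one I know. It rests on Petrov's theorem [2, Theorem 2], a uniform version of the Bahadur–Ranga Rao asymptotics [3], which in turn needs a refinement of the central limit theorem. A first application, combined with Cramér's theorem and an asymptotic inversion, gives

$$
t_N=ND-\tfrac12\log N-\tfrac12\log(2\pi\operatorname{Var}_Q S_1)+o(1).
$$

A second application evaluates $P(S_{N-n}\ge t_N-s)$. As noted in [1], Breiman [4] had earlier compared the powers of the two tests for binary data.

A related body of work is the Gibbs conditioning principle: an i.i.d. sample conditioned on a large deviation looks locally like a sample from a tilted law. See van Campenhout and Cover [5], Csiszár [6], Dembo and Zeitouni [7], and the exposition [8]. Csiszár's theorem treats a fixed convex constraint and gives convergence in relative entropy, using Sanov-type estimates and information projections. The theorem above has a moving, implicitly defined threshold and asserts almost sure convergence of densities.

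### The result of this paper

**Theorem A.** *Suppose that $0<D<\infty$ and $\alpha_N=e^{-ND+o(N)}$. Then, for every $n$, $M_{n,N}\to L_n$ both $P$-almost surely and in $L^1(P)$ as $N\to\infty$.*

This contains [1, Theorem 8]. Atomlessness forces $P\ne Q$, so $D>0$, and Jensen's inequality gives $D\le D_{1+\epsilon}(Q\|P)<\infty$. Theorem A also covers discrete data, including the Bernoulli case.

The main contribution is the simpler proof. It never computes the asymptotics of the numerator of $M_{n,N}$.

| | Proof in [1] | Proof below |
|---|---|---|
| Limit theorems used | Cramér's theorem; Petrov's theorem, twice | Weak law of large numbers |
| Knowledge of $t_N$ needed | Expansion with error $o(1)$ | $t_N\ge ND-o(N)$ |
| Assumptions on $S_1$ | Atomless, non-lattice, exponential moment under $Q$ | Finite positive mean under $Q$ |

The idea is that $M_{n,N}$ is the density of the first $n$ observations under $P$ *conditioned on rejection*. This conditioned law is exchangeable and is at most $e^{o(N)}Q$, which forces its marginals to approach those of $Q$.

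**Credit.** Step 1 below starts from the standard change of measure in the Chernoff–Stein lemma. Step 2 adapts Csiszár's idea [6], with a binomial moment generating function in place of entropy inequalities. Step 3 is a form of the familiar fact that monotone functions converging in measure converge almost everywhere. What is new is their use to prove this theorem, and the weaker hypotheses that result. All three steps are proved in full.

## 2. Proof of Theorem A

Put $\Delta_N=\log(1/\alpha_N)-t_N$.

### Step 1: $\limsup_N\Delta_N/N\le0$

The variable $S_1$ is $Q$-integrable, because $D<\infty$ and $E_Qe^{-S_1}=1$. Let $r_m$ be a median of $|S_m-mD|$ under $Q$. The weak law of large numbers gives $r_m=o(m)$. By change of measure,

$$
P(S_m\ge mD-r_m)\ \ge\ E_Q\big[e^{-S_m};\,|S_m-mD|\le r_m\big]\ \ge\ \tfrac12e^{-mD-r_m}.
$$

Since $D>0$, we can choose $c>0$ with $p:=P(S_1\ge-c)>e^{-D}$. Fix $\eta\in(0,1)$ and write $N=m+j$ with $j=\lfloor\eta N\rfloor$. Requiring each of the last $j$ increments to be at least $-c$ gives

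$$
P(S_N\ge mD-r_m-jc)\ \ge\ \tfrac12e^{-mD-r_m}p^j\ =\ \alpha_N\,(pe^D)^j\,e^{o(N)}.
$$

As $pe^D>1$, this exceeds $\alpha_N$ for large $N$. Then $\phi_N$ cannot equal $1$ on the whole of this event, so $t_N\ge mD-r_m-jc$. Hence $\limsup_N\Delta_N/N\le\eta(D+c)$. Let $\eta\downarrow0$.

### Step 2: convergence in $L^1$

The case $n=0$ is trivial, so fix $n\ge1$ and let $N\ge n$. Define a probability measure on $\mathcal F_N$ by $dR=(\phi_N/\alpha_N)\,dP$. It is invariant under permutations of $X_1,\dots,X_N$. Since $\phi_N\le e^{S_N-t_N}$,

$$
R\le e^{\Delta_N}Q\quad\text{on }\mathcal F_N. \tag{1}
$$

On $\mathcal F_n$, the measures $R$ and $Q$ have $P$-densities $M_{n,N}$ and $L_n$. So for $B=\{M_{n,N}>L_n\}$,

$$
E_P|M_{n,N}-L_n|=2\big(R(B)-Q(B)\big).
$$

View $B$ as a set of $n$-tuples. Cut $k=\lfloor N/n\rfloor$ disjoint blocks of length $n$ from the sample, and let $K$ count the blocks that lie in $B$. By symmetry, $E_RK=kR(B)$. Under $Q$, the count $K$ is binomial with parameters $k$ and $Q(B)$. For $0<\lambda\le1$, Jensen's inequality and (1) give

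$$
e^{\lambda kR(B)}\ \le\ E_Re^{\lambda K}\ \le\ e^{\Delta_N}\big(1+(e^\lambda-1)Q(B)\big)^k\ \le\ e^{\Delta_N+\lambda kQ(B)+\lambda^2k}.
$$

The last inequality uses $1+x\le e^x$ and $e^\lambda-1\le\lambda+\lambda^2$. Taking logarithms,

$$
E_P|M_{n,N}-L_n|\ \le\ 2\lambda+\frac{2\Delta_N}{\lambda\lfloor N/n\rfloor}. \tag{2}
$$

Let $N\to\infty$ using Step 1, and then let $\lambda\downarrow0$. This proves convergence in $L^1(P)$.

### Step 3: almost sure convergence

We have $\phi_N=h_N(S_N)$ with $h_N$ nondecreasing. By independence, $M_{n,N}=g_N(S_n)$, where $g_N(s)=E_P\,h_N(s+S_{N-n})/\alpha_N$ is also nondecreasing.

Fix rationals $a<b$ and put $A_N=\{L_n\le a,\ M_{n,N}\ge b\}$. Each set $\{s:g_N(s)\ge b\}$ is an upper half-line, possibly empty or all of $\mathbb R$. So of any two events $A_N$, one contains the other, and any finite union of them is one of them. By continuity of measure, Markov's inequality and Step 2,

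$$
P\Big(\bigcup_{N\ge N_0}A_N\Big)=\sup_{N\ge N_0}P(A_N)\le\sup_{N\ge N_0}\frac{E_P|M_{n,N}-L_n|}{b-a}\longrightarrow0\qquad(N_0\to\infty).
$$

Thus almost surely only finitely many $A_N$ occur. The same argument, with lower half-lines, applies to the events $\{L_n\ge b,\ M_{n,N}\le a\}$.

If $M_{n,N}\not\to L_n$, then for some rationals $a<b$ the events in one of these two sequences occur infinitely often. There are countably many such pairs, so this has probability zero. ∎

## 3. Two by-products

Neither is needed for Theorem A.

**A rate.** Suppose that $\alpha_N=e^{-ND}$ and $\operatorname{Var}_QS_1<\infty$, as holds under the hypotheses of [1]. The variance is positive because $P\neq Q$. By the central limit theorem, the event $\{-2\sqrt N\le S_N-ND\le-\sqrt N\}$ has $Q$-probability tending to some $\kappa>0$. So for large $N$,

$$
P(S_N\ge ND-2\sqrt N)\ \ge\ \tfrac\kappa2\,e^{\sqrt N-ND}\ >\ \alpha_N,
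$$

and hence $\Delta_N\le2\sqrt N$. This can replace Step 1 under these hypotheses.

Now take $\lambda=2n^{1/2}N^{-1/4}$ in (2) and use $\lfloor N/n\rfloor\ge N/(2n)$. For all large $N$ and all $1\le n\le N$,

$$
E_P|M_{n,N}-L_n|\le8\,n^{1/2}N^{-1/4}.
$$

If $\lambda>1$ the bound is trivial, since the left side is at most $2$. In particular, $L^1$ convergence persists when $n=o(\sqrt N)$. We do not claim that this rate is optimal.

**The exponent $D$ cannot be changed in general.** Let $P=\mathcal N(0,1)$ and $Q=\mathcal N(\mu,1)$ with $\mu>0$. Take $\alpha_N=e^{-N\theta^2/2}$ with $\theta>0$. The Neyman–Pearson test is the same for every positive alternative mean. Applying Theorem A with alternative $\mathcal N(\theta,1)$ gives

$$
M_{n,N}\to\exp\Big(\theta\sum_{i\le n}X_i-n\theta^2/2\Big).
$$

For $n\ge1$ this limit equals $L_n$ almost surely only if $\theta=\mu$, that is, only if $\theta^2/2=D$.

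## 4. Anytime validity of induced tests

For completeness we prove [1, Theorem 1] at full strength, including infinite stopping times. The proof uses neither the optional stopping theorem nor the martingale convergence theorem. I claim no novelty for this section: the treatment of time $\infty$ is the classical approximation proof of Lévy's upward theorem.

In this section $(\mathcal F_n)_{n\ge0}$ is any filtration on a probability space $(\Omega,\mathcal F,P)$, and $\mathcal F_\infty=\sigma(\bigcup_n\mathcal F_n)$. For a stopping time $\tau$, the σ-algebra $\mathcal F_\tau$ consists of the events $A$ with $A\cap\{\tau=n\}\in\mathcal F_n$ for all $0\le n\le\infty$.

**Theorem B ([1, Theorem 1]).** *Let $\psi:\Omega\to[0,1]$ be measurable. Put $\psi_n=E[\psi\mid\mathcal F_n]$ and $\psi_\infty=\limsup_n\psi_n$. For every stopping time $\tau\le\infty$ we have $E\psi_\tau=E\psi$. Thus every $\psi_\tau$ has level $\alpha$ if $\psi$ does, and none has level $\alpha$ otherwise. If $\psi$ is $\mathcal F_\tau$-measurable, then $\psi_\tau=\psi$ almost surely.*

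*Proof.* It suffices to show that

$$
E[\psi_n-\psi;\,A]=0\qquad\text{for all }0\le n\le\infty\text{ and }A\in\mathcal F_n. \tag{3}
$$

Indeed, for $A\in\mathcal F_\tau$, summing (3) over the events $A\cap\{\tau=n\}$ gives $E[\psi_\tau-\psi;A]=0$. Take $A=\Omega$ for the first claim. Take $A=\{\psi_\tau>\psi\}$ and $A=\{\psi_\tau<\psi\}$ for the last.

For finite $n$, (3) is the definition of $\psi_n$. For $n=\infty$, we show that $\psi_\infty$ equals $Y:=E[\psi\mid\mathcal F_\infty]$ almost surely.

Let $\delta>0$. The algebra $\bigcup_m\mathcal F_m$ generates $\mathcal F_\infty$, so there are an $m$ and an $\mathcal F_m$-measurable simple function $Z$ with $E|Y-Z|\le\delta^2$. Let $C_n\in\mathcal F_n$ be the event that $n$ is the first index $\ge m$ with $|\psi_n-Z|>\delta$. For $n\ge m$ we have $\psi_n-Z=E[Y-Z\mid\mathcal F_n]$, and therefore

$$
\delta P(C_n)\le E\big[|Y-Z|;\,C_n\big].
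$$

The events $C_n$ are disjoint, so their union has probability at most $\delta$. Outside the union, $|\psi_\infty-Z|\le\delta$. On the union, $|\psi_\infty-Y|\le1$. Hence $E|\psi_\infty-Y|\le2\delta+\delta^2$. Let $\delta\downarrow0$. ∎
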